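\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}
\numberwithin{equation}{subsection}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\qed\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\X}{\mathfrak X}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ad}{Ad}

\title[The Lie group of all diffeomorphisms]
{The Lie Group of All Diffeomorphisms of an Open Manifold of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

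\begin{document}

\begin{abstract}
Let $A$ be the interior of a compact manifold with boundary, for instance
$\R^n$. We show that the group of all diffeomorphisms of $A$, with the
compact-open $C^\infty$-topology, is a Lie group modelled on the Fr\'echet
space of all vector fields. Its smooth curves are the smooth isotopies, with no
condition at infinity. If $A$ is not compact, this Lie group is not complete in
its left uniformity. This settles Neeb's completeness problem for infinite
dimensional Lie groups in the negative. For the line we give an explicit chart,
which works also for non-quasianalytic Denjoy--Carleman classes of moderate
growth.
\end{abstract}

\maketitle

\section{Introduction}

The diffeomorphisms of a compact manifold form a Lie group whose Lie algebra
consists of all vector fields and whose smooth curves are the smooth isotopies,
see \cite{Milnor84}, \cite[43.1]{KM97}. For a non-compact manifold $A$ the Lie
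group structures in use impose conditions at infinity. The one from
\cite{Michor80} is modelled on the vector fields with compact support, and on
$\R^n$ there are groups defined by boundedness or decay, see \cite{MM13},
\cite{KMR15}. The dilations $x\mapsto e^tx$ of $\R^n$ form a smooth curve in
none of them.

It has been commonly held that the full group $\Diff(A)$ carries no Lie group
structure for which smooth actions on $A$ correspond to smooth homomorphisms;
see the introductions of \cite{Neeb06} and \cite{GN26}. There are two reasons for
this. In the compact-open topology $\Diff(A)$ is not open in $C^\infty(A,A)$.
And by \cite{Omori81}, the Lie algebra $\X(A)$ of all vector fields belongs to
no Lie group which has an exponential mapping. However, a Lie group with
complete modelling space need not have one, as Han and Saluta \cite{HS26}
showed recently.

In this paper we prove that such a structure does exist whenever $A$ is of
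\emph{finite type}, i.e., the interior of a compact manifold with boundary:
$\Diff(A)$ with the compact-open $C^\infty$-topology is a Fr\'echet Lie group
with Lie algebra $\X(A)$, and its smooth curves are exactly the smooth
isotopies, see (\ref{main}). Some hypothesis on the ends of $A$ is needed, see
(\ref{wrong}). Smooth actions on $A$ are the same as smooth homomorphisms into
$\Diff(A)$, see (\ref{actions}). For $A=\R$ there is an elementary chart, which
also yields a Lie group of all Denjoy--Carleman diffeomorphisms, see
(\ref{line}). The closest earlier results known to us are topological: for
non-compact surfaces the identity component of $\Diff(A)$ is a topological
$\ell^2$-manifold by \cite{Yagasaki}.

As a consequence we solve Problem II.9 of \cite{Neeb06}, which asks whether a
Lie group modelled on a complete space is complete in its left uniformity. The
answer is affirmative for Banach Lie groups, and Gl\"ockner \cite{Gloeckner19}
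proved it for many further classes. We show in (\ref{incomplete}) that it is
negative for $\Diff(A)$, for every non-compact $A$ of finite type. The example
$\Diff(\R)$ needs only Sections \ref{review} and \ref{secline} and the
argument in (\ref{reals}).

The method is that of convenient calculus \cite{KM97}, in the form used by
Kriegl, Michor, and Rainer \cite{KMR09} for Denjoy--Carleman diffeomorphisms of
compact manifolds: regularity of a mapping is tested along curves, and curves
in a function space are functions of one more variable. Thus we may forget the
group law and look for \emph{any} local bijection with an open set in a
Fr\'echet space which respects smooth curves. Composition and inversion are then
smooth automatically, and the topology and the Lie algebra are identified by a
variant of the curve lemma \cite[3.6]{KMR09}. The bijection is constructed in
Section \ref{cylinder}. We describe a diffeomorphism by prescribing alternately
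a piece of it and a piece of its inverse, as in Cantor's back-and-forth
argument, so that bijectivity imposes no condition on the data. Then we apply
Pe{\l}czy\'nski's decomposition method \cite{Pelczynski60}; compare the
topological factor theorem of \cite{Torunczyk74}. We also use local sections of
restriction mappings in the manner of \cite{Palais60}. Charts given by
differential equations on a non-compact domain occur, for mapping groups, in
\cite{NW08}.

\section{Review of calculus along curves}\label{review}

\subsection{Fr\'echet spaces}\label{frechet}
A mapping between open subsets of Fr\'echet spaces is \emph{smooth} if all its
iterated directional derivatives exist and are jointly continuous. Fr\'echet
manifolds and Lie groups are defined accordingly, as in \cite{Milnor84}. Spaces
of smooth mappings and sections carry the compact-open $C^\infty$-topology. We
use the following results.
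\begin{enumerate}
\item A subset of a Fr\'echet space is open if and only if its preimage under
each smooth curve is open, \cite[4.11]{KM97}.
\item A mapping between open subsets of Fr\'echet spaces is smooth if and only
if it takes smooth curves to smooth curves; see \cite{Boman67} for finite
dimensions, and \cite{KM97}, \cite[7.3.1]{KMR09}. By (1) the same holds for
mappings between Fr\'echet manifolds.
\item (Exponential law) Let $P$ be a finite dimensional manifold, possibly with
boundary. A curve in the space of smooth sections of a vector bundle over $P$ is
smooth if and only if the associated mapping on $\R\times P$ is smooth,
\cite[3.12 and Sections 24, 30]{KM97}.
\item Each open cover of an open subset of a nuclear Fr\'echet space has a
subordinate locally finite smooth partition of unity, \cite[16.10]{KM97}.
\item (Seeley \cite{Seeley64}) Let $N$ be a closed manifold and $a\in\R$. There
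is a continuous linear operator $\cE$ which extends smooth functions from
$N\times(-\infty,a]$ to $N\times\R$. On $N\times[a,\infty)$ the function $\cE f$
depends only on $f|_{N\times[a-1,a]}$, and it vanishes on $N\times[a+1,\infty)$.
The operator acts in the last variable only, so it applies also to sections of
bundles pulled back from $N$.
\end{enumerate}

\subsection{Curve spaces}\label{curvespaces}
By a \emph{curve space} we mean a set $X$ together with a set of mappings
$\R\to X$, called its smooth curves. We need only the following ones:
Fr\'echet manifolds; the sets $C^\infty(P,Q)$ for finite dimensional manifolds,
where $t\mapsto f_t$ is smooth if $(t,x)\mapsto f_t(x)$ is; subsets of curve
spaces, with the smooth curves lying in them; and countable products, with the
componentwise smooth curves. In all these cases smoothness is a local property
of a curve, and it is stable under smooth reparametrization. So we may also use
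curves defined on open intervals.

A mapping between curve spaces is called \emph{smooth} if it preserves smooth
curves. By (\ref{frechet}) this agrees with the previous notion where both
apply. We write $X\cong Y$ if there is a bijection which is smooth in both
directions, and we call $X$ a \emph{factor} of $Y$ if $Y\cong X\times X'$ for
some curve space $X'$. For example, a complemented subspace of a Fr\'echet space
is a factor of it.

The smooth curves in $\Diff(P)\subseteq C^\infty(P,P)$ are the \emph{smooth
isotopies}; they need not pass through $\Id$. Composition is smooth on
$\Diff(P)$. So is inversion, by the inverse function theorem for
$(t,x)\mapsto(t,g_t(x))$.

\begin{lemma}[Decomposition method]\label{swindle}
Let $C$ and $F$ be curve spaces such that $C\times F\cong F$ and such that $F$
is a factor of $C^\N$. Then $C^\N\cong F^\N$.
\end{lemma}

\begin{demo}{Proof}
Let $C^\N\cong F\times X$. Then $C^\N\cong(C^\N)^\N\cong F^\N\times X^\N$. Since
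$F^\N\times F^\N\cong F^\N$, we get
$C^\N\cong C^\N\times F^\N\cong(C\times F)^\N\cong F^\N$.
\end{demo}

\subsection{Denjoy--Carleman classes}\label{DC}
These are used only in Section \ref{secline}. Let $M=(M_k)$ be an increasing,
logarithmically convex sequence with $M_0=1$ which is non-quasianalytic and of
moderate growth, i.e.,
\[
\sum_k\frac{M_k}{(k+1)M_{k+1}}<\infty,\qquad
\sup_{j,k\ge1}\Big(\frac{M_{j+k}}{M_jM_k}\Big)^{\frac1{j+k}}<\infty .
\]
A smooth function $f$ is $C^M$ if on each compact set
$|\p^\alpha f|\le C\rho^{|\alpha|}|\alpha|!\,M_{|\alpha|}$ for some $C,\rho>0$
and all $\alpha$. The following holds, see \cite{KMR09}.
\begin{enumerate}
\item The class $C^M$ contains the real analytic functions and bump functions.
It is stable under differentiation, composition, inversion of diffeomorphisms,
and solving ordinary differential equations with parameters,
\cite[2.1, 2.3]{KMR09}, \cite{Komatsu79}, \cite{Komatsu80}.
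\item A mapping between convenient vector spaces is $C^M$ if and only if it
preserves $C^M$-curves, \cite[3.1, 3.9]{KMR09}.
\item A curve in the convenient vector space $C^M(\R,\R)$ is $C^M$ if and only
if the associated function on $\R^2$ is $C^M$, \cite[5.3]{KMR09}.
\end{enumerate}

\section{Diffeomorphisms of the line}\label{secline}

\subsection{The chart}\label{chart}
In this section $C^*$ stands for $C^\infty$ or for $C^M$ as in (\ref{DC}). Let
$\Diff^*(\R)$ be the group of all $C^*$-diffeomorphisms of $\R$, and let
$\Diff^*_+(\R)$ be the subgroup of the increasing ones.

The usual coordinate $\log g'$ is not a free parameter on $\Diff^*_+(\R)$,
because $g$ has to be onto. We shall use it nevertheless, but as a function of
another parameter on the graph of $g$. Fix a $2$-periodic $C^*$-function
$\chi:\R\to[0,1]$ which is $1$ near $0$ and is $0$ near $1$. For $b\in\R$ and
$u\in C^*(\R,\R)$ put
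\[
x(s)=\int_0^s\frac{1}{\chi+(1-\chi)e^u},\qquad
y(s)=b+\int_0^s\frac{e^u}{\chi+(1-\chi)e^u}.
\]
Both integrands are positive. The first equals $1$ where $\chi=1$, and the second
equals $1$ where $\chi=0$. So $x$ and $y$ are diffeomorphisms \emph{onto} $\R$,
whatever $u$ is. We define
\[
\Psi(b,u):=y\circ x^{-1}\in\Diff^*_+(\R).
\]

\begin{lemma}\label{chartlemma}
The mapping $\Psi:\R\times C^*(\R,\R)\to\Diff^*_+(\R)$ is bijective. Moreover:
\begin{enumerate}
\item For a family $(b_p,u_p)$, with $p$ in an open subset of $\R^k$, the mapping
$(p,x)\mapsto\Psi(b_p,u_p)(x)$ is $C^*$ if and only if
$(p,s)\mapsto(b_p,u_p(s))$ is $C^*$.
\item $\Psi(b,u)$ is the identity on $(-\infty,0]$ if and only if $b=0$ and $u$
vanishes on $(-\infty,0]$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
If $g=\Psi(b,u)$, then $g(0)=b$ and $g'(x(s))=e^{u(s)}$. Hence the inverse $S$ of
the diffeomorphism $s\mapsto x(s)$ satisfies
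\begin{equation}\label{ode}
S'=\chi\circ S+(1-\chi\circ S)\,g',\qquad S(0)=0,
\end{equation}
and we have
\begin{equation}\label{inverse}
b=g(0),\qquad u=\log g'\circ S^{-1}.
\end{equation}
As \eqref{ode} determines $S$, the mapping $\Psi$ is injective.

Let now $g\in\Diff^*_+(\R)$ be arbitrary. The right hand side of \eqref{ode} is
positive and at most $1+g'$. So the solution $S$ exists on all of $\R$, and
$S'>0$. Assume that $S$ has a finite limit $s_\infty$ at $+\infty$. If
$\chi(s_\infty)>0$, then eventually $S'\ge\chi(s_\infty)/2$. If
$\chi(s_\infty)=0$, then eventually $S'\ge g'/2$. In both cases $S$ is unbounded
at $+\infty$, a contradiction. The same applies at $-\infty$, so $S$ is a
diffeomorphism of $\R$. Define $(b,u)$ by \eqref{inverse}. Then \eqref{ode} says
that $S^{-1}=x$, and so $(g\circ x)'=e^ux'=y'$. Thus $g=\Psi(b,u)$.

Both $\Psi$ and $\Psi^{-1}$ are obtained by differentiating, composing,
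inverting, and solving differential equations. These operations preserve the
class $C^*$, also with parameters. This gives (1). If $g=\Id$ on $(-\infty,0]$,
then $S=\Id$ there by \eqref{ode}, so $b=0$ and $u=0$ there. Conversely, if $b=0$
and $u=0$ on $(-\infty,0]$, then $x(s)=y(s)=s$ for $s\le0$. This gives (2).
\end{demo}

\begin{theorem}\label{line}
The group $\Diff^*(\R)$ is a $C^*$-Lie group with two components, each of which
is $C^*$-diffeomorphic to $\R\times C^*(\R,\R)$. A curve $t\mapsto g_t$ in it is
$C^*$ if and only if $(t,x)\mapsto g_t(x)$ is $C^*$. The tangent space at the
identity consists of all $C^*$-vector fields.
\end{theorem}

\begin{demo}{Proof}
We use $\Psi$ and $-\Psi$ as parametrizations. The statement on curves follows
from (\ref{chartlemma}.1) and the exponential law (\ref{frechet}.3) or
(\ref{DC}.3). Therefore composition and inversion preserve $C^*$-curves, and so
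they are $C^*$ by (\ref{frechet}.2) or (\ref{DC}.2). Finally, $\Psi(0,0)=\Id$ and
$\p_t|_0\Psi(tb,tu)(x)=b+\int_0^xu$, which represents each $C^*$-function exactly
once.
\end{demo}

\subsection{Remark}\label{reals}
The Fr\'echet Lie group $\Diff_+(\R)$ is not complete in its left uniformity.
Choose $g_k\in\Diff_+(\R)$ which agree with $\arctan$ on $[-k,k]$. For $l\ge k$
the element $g_k^{-1}g_l$ is the identity on $[-k,k]$. By \eqref{ode} and
\eqref{inverse} its coordinates satisfy $b=0$ and $u=0$ on $[-k,k]$. So $(g_k)$
is a left Cauchy sequence. The point evaluations are smooth, so a limit could
only be $\arctan$, which is not onto.

\section{Diffeomorphisms of a cylinder}\label{cylinder}

\subsection{Definition: collars}\label{collars}
Let $N\ne\emptyset$ be a closed manifold, not necessarily connected, and let
$Z:=N\times\R$ with a product Riemannian metric. We denote the last coordinate by
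$r$, the corresponding vector field by $\p$, and its flow by $\tau_a$. Put
\[
Z_a:=N\times(-\infty,a],\qquad
H_a:=\{g\in\Diff(Z):g|_{Z_a}=\Id\},\qquad H:=H_0 .
\]
Our aim is to show that the curve space $H$ is isomorphic to a Fr\'echet space.

A \emph{collar} is an injective smooth immersion $e:Z_1\to Z$ with
$e|_{Z_0}=\Id$. Let $\cC$ be the curve space of all collars. We say that a vector
field $Y$ on $Z$ \emph{generates} $e$ if $Y\circ e=\p e$, where
$\p e:=Te\circ\p$. In this case $Y=\p$ on $Z_0$.

Conversely, let $Y$ be a complete vector field with $Y=\p$ on $Z_0$, and put
\[
g_Y:=\Fl^Y_1\circ\,\tau_{-1}.
\]
For $r\le1$ we have $(x,r-1)=\Fl^Y_{r-1}(x,0)$, hence $g_Y(x,r)=\Fl^Y_r(x,0)$.
So $g_Y\in H$, and by the uniqueness of integral curves \emph{$g_Y|_{Z_1}$ is the
only collar generated by $Y$}.

\begin{lemma}\label{section}
There is a smooth mapping $\cC\to\X(Z)$, $e\mapsto Y_e$, with the following
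properties.
\begin{enumerate}
\item $Y_e$ generates $e$.
\item Along each smooth curve $t\mapsto e_t$ the fields $Y_{e_t}-\p$ have support
in a fixed compact set, locally in $t$.
\end{enumerate}
Consequently, $\sigma(e):=g_{Y_e}$ defines a smooth mapping $\sigma:\cC\to H$
with $\sigma(e)|_{Z_1}=e$. Along each smooth curve, $\sigma(e_t)$ is the identity
outside a fixed compact set, locally in $t$.
\end{lemma}

\begin{demo}{Proof}
Embed $Z$ as a closed submanifold in some $\R^m$, and let $\pi$ be a smooth
retraction of an open neighborhood onto $Z$. By restriction, $\cC$ is a subset of
the nuclear Fr\'echet space $V:=C^\infty(N\times[0,1],\R^m)$. We give it the
induced topology. Smooth curves in $\cC$ are smooth in $V$.

Fix $e_0\in\cC$. Let $\cE$ be the operator (\ref{frechet}.5) for $a=1$, and put
$\tilde e:=\pi\circ\cE e$ where this is defined. Note that
$e_0(N\times[0,1])\subseteq\{r\ge0\}$. So for small $\epsilon>0$ the mapping
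$\tilde e_0$ is defined on $Z_{1+\epsilon}$, is an embedding on
$N\times[-1,1+\epsilon]$, and maps $N\times[0,1+\epsilon]$ into $\{r>-1\}$. These
conditions are open, so they hold for all $e$ in a neighborhood of $e_0$. For
such $e$ the mapping $\tilde e:Z_{1+\epsilon}\to Z$ is an injective immersion.

Choose a smooth function $\vartheta$ on $Z$ which is $1$ on $Z_1$ and has support
in $Z_{1+\epsilon/2}$. Define a vector field by
\[
Y^0_e(\tilde e(z)):=\vartheta(z)\,\p\tilde e(z)
 +(1-\vartheta(z))\,\p|_{\tilde e(z)}\quad\text{for }z\in Z_{1+\epsilon},
\]
and by $Y^0_e:=\p$ outside $\tilde e(Z_{1+\epsilon})$. It generates $e$, and
$Y^0_e-\p$ is supported in the compact set
$\tilde e(N\times[0,1+\epsilon/2])$. Along a smooth curve, the mapping
$(t,z)\mapsto(t,\tilde e_t(z))$ is a diffeomorphism from
$\R\times N\times(-\infty,1+\epsilon)$ onto an open set, and this open set
contains the closed set swept out by these supports. So $e\mapsto Y^0_e$ is
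smooth and satisfies (1) and (2) near $e_0$.

We obtain open sets $O_i\subseteq V$ which cover $\cC$, and local solutions $Y^i$
on $O_i\cap\cC$. Let $(f_i)$ be a subordinate locally finite smooth partition of
unity on $\bigcup_iO_i$, by (\ref{frechet}.4). Since condition (1) is affine in
the vector field, $Y_e:=\sum_if_i(e)Y^i_e$ satisfies (1) and (2).

The fields $Y_e$ are bounded, hence complete. If $Y_e=\p$ on $\{r\ge R\}$, then
$\sigma(e)=\Id$ on $\{r\ge R+1\}$. The remaining assertions follow from
(\ref{collars}) and the smooth dependence of flows on parameters.
\end{demo}

\subsection{The space of collars is stably linear}\label{stable}
Let $\bar Z:=N\times(-\infty,\infty]$, with $1/r$ as coordinate near
$r=\infty$. A vector field on $Z$ is a section of the pullback of the bundle
$TN\oplus\R\p$ over $N$. Let $F_a$ be the Fr\'echet space of all smooth sections
of this pullback over $\bar Z$ which vanish on $Z_a$, and put $F:=F_0$. We view
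the elements of $F_a$ as vector fields on $Z$; they are bounded. Since $\tau_1$
extends to a diffeomorphism of $\bar Z$, we have $F_1\cong F$.

\begin{proposition*}
$\cC\times F\cong F$.
\end{proposition*}

\begin{demo}{Proof}
We claim that
\[
\cC\times F_1\to F,\qquad(e,W)\mapsto Y_e-\p+\sigma(e)_*W,
\]
is an isomorphism of curve spaces. The field $\sigma(e)_*W$ vanishes on
$e(Z_1)\supseteq Z_0$. Near $r=\infty$ the right hand side equals $W$, locally
uniformly along smooth curves, by (\ref{section}). So the mapping is well defined
and smooth.

Let $U\in F$. Then $Y:=\p+U$ is complete and equals $\p$ on $Z_0$. If $U$ is the
image of $(e,W)$, then $Y=Y_e$ on $e(Z_1)$, so $Y$ generates $e$. By
(\ref{collars}) we must have
\[
e=g_Y|_{Z_1},\qquad W=\sigma(e)^*(Y-Y_e).
\]
Conversely, define $e$ and $W$ by these formulas. Both $Y$ and $Y_e$ generate
$e$, so they agree on $e(Z_1)$, and $W$ vanishes on $Z_1$. Near $r=\infty$ we
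have $W=U$, again locally uniformly along smooth curves. So $(e,W)$ lies in
$\cC\times F_1$, depends smoothly on $U$, and is mapped to $U$.
\end{demo}

\begin{proposition}[Back and forth]\label{backforth}
$H\cong\cC^\N$.
\end{proposition}

\begin{demo}{Proof}
For $j\in\N=\{0,1,\dots\}$ consider the smooth mappings
\begin{align*}
\sigma_j&:\cC\to H_j,&\sigma_j(e)&:=\tau_j\circ\sigma(e)\circ\tau_{-j},\\
\rho_j&:H_j\to\cC,&\rho_j(h)&:=\tau_{-j}\circ h\circ\tau_j|_{Z_1}.
\end{align*}
For $h\in H_j$ and $e\in\cC$ we have
\begin{equation}\label{fit}
\sigma_j(e)^{-1}h\in H_{j+1}\quad\Longleftrightarrow\quad e=\rho_j(h).
\end{equation}

Next we construct smooth mappings $\kappa_j:H\to H_j$ such that
\begin{equation}\label{stretch}
h\,\kappa_j(h)\,(Z_{j+1})\supseteq Z_{j+1}\qquad\text{for all }h\in H.
\end{equation}
Let $\|\ \|_j$ be an $L^2$-Sobolev norm of order $\dim Z$ on
$C^\infty(N\times[0,j+1])$, scaled so that it dominates the supremum norm. The
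function $\lambda_j(h):=1+\|r\circ h^{-1}\|_j^2$ is smooth on $H$, and
$h^{-1}(Z_{j+1})\subseteq Z_{\lambda_j(h)}$. Let $\omega:\R\to[0,1]$ be smooth
and non-decreasing, $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Then
\[
\kappa_j(h)(x,r):=\big(x,\,r+\lambda_j(h)\,\omega(r-j)\big)
\]
lies in $H_j$ and maps $Z_{j+1}$ onto $Z_{j+1+\lambda_j(h)}$. This gives
\eqref{stretch}.

For a sequence $(e_j)\in\cC^\N$ we define $\alpha_j,\beta_j\in H$ by
$\alpha_0=\beta_0=\Id$ and
\begin{align*}
\alpha_{j+1}&:=\alpha_j\,\kappa_j(\alpha_j),&
\beta_{j+1}&:=\beta_j\,\sigma_j(e_j)&&\text{for even }j,\\
\alpha_{j+1}&:=\alpha_j\,\sigma_j(e_j),&
\beta_{j+1}&:=\beta_j\,\kappa_j(\beta_j)&&\text{for odd }j.
\end{align*}
Then $\alpha_j$ and $\beta_j$ are smooth functions of $(e_0,\dots,e_{j-1})$. On
$Z_j$ we have $\alpha_{j+1}=\alpha_j$ and $\beta_{j+1}=\beta_j$. So there are
injective local diffeomorphisms $\alpha,\beta:Z\to Z$ which agree with
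$\alpha_j,\beta_j$ on $Z_j$, for each $j$. By \eqref{stretch} the image of
$\alpha$ contains $Z_{j+1}$ for all even $j$, and that of $\beta$ contains
$Z_{j+1}$ for all odd $j$. Hence $\alpha,\beta\in H$. They depend smoothly on the
sequence, since this can be checked on the interior of each $Z_j$. We obtain a
smooth mapping
\[
\Phi:\cC^\N\to H,\qquad\Phi((e_j)_j):=\beta\alpha^{-1}.
\]

Let $g\in H$. We have $g=\beta\alpha^{-1}$ if and only if $g\alpha_j=\beta_j$ on
$Z_j$ for all $j$, i.e., if and only if
\[
g_j:=\beta_j^{-1}g\,\alpha_j\in H_j\qquad\text{for all }j.
\]
For $j=0$ this is true. Suppose that $e_0,\dots,e_{j-1}$ are given with
$g_j\in H_j$. Then
\begin{align*}
g_{j+1}&=\sigma_j(e_j)^{-1}\,g_j\,\kappa_j(\alpha_j)&&\text{for even }j,\\
g_{j+1}^{-1}&=\sigma_j(e_j)^{-1}\,g_j^{-1}\,\kappa_j(\beta_j)&&\text{for odd }j.
\end{align*}
By \eqref{fit} there is exactly one $e_j$ with $g_{j+1}\in H_{j+1}$, namely
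$\rho_j(g_j\kappa_j(\alpha_j))$ for even $j$ and
$\rho_j(g_j^{-1}\kappa_j(\beta_j))$ for odd $j$. So $\Phi$ is bijective. By
induction each $e_j$ is a smooth function of $g$, so $\Phi^{-1}$ is smooth.
\end{demo}

\begin{lemma}\label{factor}
$F$ is a factor of $H$.
\end{lemma}

\begin{demo}{Proof}
Let $E:=\{u\in C^\infty(Z,\R):u|_{Z_0}=0\}$. Let $R\subseteq H$ consist of the
diffeomorphisms of the form $h(x,r)=(x,h_x(r))$. Applying (\ref{chartlemma}) with
$x\in N$ as an additional parameter, we get $R\cong E$.

Let $H':=\{g\in H:|\p g|=1\}$. For $g\in H$ put
\[
h_x(r):=\int_0^r|\p g(x,r')|\,dr'.
\]
The curve $r\mapsto g(x,r)$ is proper and $Z$ is complete, so both of its halves
have infinite length. Thus $h\in R$, and $h$ is the unique element of $R$ with
$gh^{-1}\in H'$. It depends smoothly on $g$. Hence $H\cong H'\times R$, and $E$
is a factor of $H$.

The bundle $TN\oplus\R\p$ is a direct summand of a trivial bundle, say of rank
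$m$. So $F$ is a complemented subspace of $S^m$, where
$S:=\{u\in C^\infty(\bar Z,\R):u|_{Z_0}=0\}$. A diffeomorphism
$(-\infty,\infty]\to(-\infty,1]$ which is the identity on $(-\infty,0]$
identifies $S$ with the space of smooth functions on $Z_1$ vanishing on $Z_0$. By
(\ref{frechet}.5) this space is isomorphic to a complemented subspace of $E$.
Therefore $F$ is a factor of $E^m$, hence of $H^m$. Finally $H^m\cong H$ by
(\ref{backforth}).
\end{demo}

\begin{theorem}\label{linear}
The curve space $H$ is isomorphic to the Fr\'echet space $F^\N$.
\end{theorem}

\begin{demo}{Proof}
By (\ref{backforth}) we have $H\cong\cC^\N$. By (\ref{stable}) and
(\ref{factor}) the hypotheses of (\ref{swindle}) hold for $\cC$ and $F$.
\end{demo}

\section{The Lie group of all diffeomorphisms}

\subsection{Manifolds of finite type}\label{finitetype}
Let $A$ be the interior of a compact manifold with boundary $N\ne\emptyset$. A
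collar neighborhood of the boundary identifies $Z=N\times\R$ with an open subset
of $A$ in such a way that the sets
\[
A_k:=A\setminus(N\times(k,\infty)),\qquad k\in\N,
\]
are compact manifolds with boundary which exhaust $A$. Put
\[
G:=\Diff(A),\qquad G_k:=\{g\in G:g|_{A_k}=\Id\}.
\]
Restriction to $Z$ and conjugation by $\tau_k$ give $G_k\cong H_k\cong H$. So
$G_k\cong F^\N$ by (\ref{linear}). Let $V_k$ be the Fr\'echet space of smooth
sections of $TA|_{A_k}$.

\begin{lemma}\label{local}
For each $k$ there are an open $0$-neighborhood $U_k\subseteq V_k$, a
neighborhood $W_k$ of $\Id$ in $G$ which is open in the compact-open
$C^\infty$-topology, and a smooth mapping $a_k:U_k\to G$ with $a_k(0)=\Id$, such
that
\[
U_k\times G_k\to W_k,\qquad(\xi,h)\mapsto a_k(\xi)\,h,
\]
is an isomorphism of curve spaces. The first component $\xi_k:W_k\to U_k$ of the
inverse is continuous for the compact-open $C^\infty$-topology. For each smooth
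curve $c$ in $W_k$ with $c(0)=\Id$ we have
$(\xi_k\circ c)'(0)=\p_t|_0c(t)|_{A_k}$.
\end{lemma}

\begin{demo}{Proof}
Let $\exp$ be the exponential mapping of a complete Riemannian metric on $A$. By
(\ref{frechet}.5) we have a continuous linear extension operator
$\cE:V_k\to\X(A)$ whose values are supported in $A_{k+1}$. Put
$a_k(\xi):=\exp\circ\,\cE\xi$. Choose $U_k$ so small that, for $\xi\in U_k$, this
is a diffeomorphism and $|\xi|$ is less than the injectivity radius on $A_k$. Let
$W_k$ be the set of all $g\in G$ with $g|_{A_k}=\exp\circ\,\xi$ for some
$\xi\in U_k$. This set is open, and $\xi_k(g)(x):=\exp_x^{-1}(g(x))$ has the
stated properties. The inverse mapping is
$g\mapsto\big(\xi_k(g),\,a_k(\xi_k(g))^{-1}g\big)$.
\end{demo}

\subsection{A curve lemma}\label{curvelemma}
As in \cite[3.6]{KMR09} we join infinitely many pieces into one curve. Here no
smallness is required, since the supports of the pieces move out to infinity.

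\begin{lemma*}
For $k\ge1$ let $c_k$ be a smooth curve in $G_k$ with $c_k(0)=\Id$, and let
$s_k\in\R$. Then there is a smooth curve $c$ in $G_0$ with $c(0)=\Id$ such that,
for each $k$, we have $c(\frac1k+t)=c_k(s_k+t)$ for all $t$ near $0$.
\end{lemma*}

\begin{demo}{Proof}
Choose pairwise disjoint open intervals $I_k\subseteq(0,2)$ with
$\frac1k\in I_k$. Choose smooth functions $\theta_k$ with compact support in
$I_k$ such that $\theta_k(\frac1k+t)=s_k+t$ for $t$ near $0$. Put
$c(t):=c_k(\theta_k(t))$ for $t\in I_k$, and $c(t):=\Id$ for all other $t$. On
the interior of $A_l$ only the pieces with $k<l$ differ from the identity. So
$(t,x)\mapsto c(t)(x)$ is smooth.
\end{demo}

\begin{theorem}\label{main}
Let $A$ be the interior of a compact manifold with boundary. Then $\Diff(A)$ has
a unique Fr\'echet manifold structure whose smooth curves are exactly the smooth
isotopies. For this structure we have:
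\begin{enumerate}
\item $\Diff(A)$ is a Lie group.
\item Its topology is the compact-open $C^\infty$-topology.
\item Its Lie algebra, and hence its modelling space, is the Fr\'echet space
$\X(A)$ of all smooth vector fields. The bracket is the negative of the usual
one.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
Uniqueness follows from (\ref{frechet}.2). For compact $A$ the theorem is
classical, see \cite[43.1]{KM97}. So let $A$ be as in (\ref{finitetype}).

By (\ref{local}) and (\ref{linear}) there is an isomorphism of curve spaces
\[
\varphi:W_0\to U_0\times F^\N
\]
onto an open subset of the Fr\'echet space $V_0\times F^\N$. For $g\in G$ define
$\varphi_g(h):=\varphi(g^{-1}h)$ on $gW_0$. The sets $gW_0$ are open in the
compact-open $C^\infty$-topology, and smooth isotopies are continuous for it. So
each set $\varphi_g(gW_0\cap g'W_0)$ has open preimages under smooth curves, and
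it is open by (\ref{frechet}.1). The chart changes preserve smooth curves, so
they are smooth by (\ref{frechet}.2). Thus the $\varphi_g$ form a smooth atlas.
Each smooth isotopy lies locally in the domain of a chart, so the smooth curves
of this atlas are exactly the smooth isotopies.

Embed $A$ as a closed submanifold in some $\R^m$. The inclusion
\begin{equation}\label{incl}
G\to C^\infty(A,\R^m)
\end{equation}
is smooth by (\ref{frechet}.2) and (\ref{frechet}.3). So the manifold topology is
finer than the compact-open $C^\infty$-topology. In particular it is Hausdorff.

(1) Composition and inversion preserve smooth isotopies. By (\ref{frechet}.2)
they are smooth.

(2) Let $O$ be a neighborhood of $\Id$ in the manifold topology, and choose an
open one $O'$ with $O'O'\subseteq O$. We claim that $G_k\subseteq O'$ for some
$k$. Otherwise there are $b_k\in G_k\setminus O'$ for all $k\ge1$. Since
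$G_k\cong F^\N$, there are smooth curves $c_k$ in $G_k$ with $c_k(0)=\Id$ and
$c_k(1)=b_k$. By (\ref{curvelemma}) with $s_k=1$ we get a smooth curve $c$ with
$c(0)=\Id$ and $c(\frac1k)=b_k$. So $b_k\to\Id$ in the manifold topology, a
contradiction.

For such a $k$ the set $\xi_k^{-1}(a_k^{-1}(O'))$ is a neighborhood of $\Id$ in
the compact-open $C^\infty$-topology, by (\ref{local}). It is contained in
$O'G_k\subseteq O$. Both topologies are invariant under left translations, so
they agree.

(3) The derivative of \eqref{incl} at $\Id$ is a continuous linear mapping
\[
\iota:T_{\Id}G\to\X(A),\qquad\iota(c'(0))(x)=\p_t|_0\,c(t)(x).
\]

\emph{$\iota$ is surjective.} Let $X\in\X(A)$. Choose a smooth function
$\vartheta$ on $A$ which is $1$ on $N\times\{k\}$ for even $k\in\N$ and is $0$
there for odd $k\in\N$. Each of the fields $X_1:=\vartheta X$ and
$X_2:=(1-\vartheta)X$ vanishes on the boundaries of infinitely many $A_k$. So its
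integral curves stay in compact sets, and it is complete. The smooth isotopy
$t\mapsto\Fl^{X_1}_t\circ\Fl^{X_2}_t$ has velocity $X$ at $t=0$.

\emph{$\iota$ is injective.} Let $\ell$ be a continuous linear functional on
$V_0\times F^\N$, and put $f:=\ell\circ\varphi:W_0\to\R$. We claim that there is
a $k$ such that $(f\circ b)'(0)=0$ for all smooth curves $b$ in $G_k$ with
$b(0)=\Id$. Otherwise, after a linear change of parameter, we find smooth curves
$c_k$ in $G_k$ with $c_k(0)=\Id$ and $(f\circ c_k)'(0)=k$, for all $k\ge1$. By
(\ref{curvelemma}) with $s_k=0$ we get a smooth curve $c$ in $G_0\subseteq W_0$
with $(f\circ c)'(\frac1k)=k$. This contradicts the smoothness of $f\circ c$ at
$0$.

Now let $c$ be a smooth curve with $c(0)=\Id$ such that $v:=c'(0)$ lies in the
kernel of $\iota$. For $k$ as in the claim and $t$ near $0$, lemma (\ref{local})
gives $c(t)=a_k(\xi(t))\,b(t)$. Here $b$ is a smooth curve in $G_k$ with
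$b(0)=\Id$, and $\xi(0)=0$, $\xi'(0)=\iota(v)|_{A_k}=0$. As $a_k$ is a smooth
mapping into the Lie group $G$, we obtain
\[
v=T_0a_k(\xi'(0))+b'(0)=b'(0).
\]
Hence $\ell(d\varphi(v))=(f\circ b)'(0)=0$. Since $\ell$ was arbitrary, $v=0$.

By the open mapping theorem $\iota$ is an isomorphism of Fr\'echet spaces.
Differentiating $t\mapsto g\,c(t)\,g^{-1}$ gives $\iota(\Ad(g)v)=g_*\iota(v)$.
Differentiating this along a curve through $\Id$ with velocity $w$ gives
$\iota([w,v])=-[\iota(w),\iota(v)]$.
\end{demo}

\subsection{Example: The theorem fails for manifolds of infinite type}
\label{wrong}
Let $A$ be an orientable surface of infinite genus. Choose non-separating simple
closed curves which eventually leave each compact set, and let $g_k$ be Dehn
twists supported in thin annuli around them. Then $g_k\to\Id$ in the compact-open
$C^\infty$-topology. Each $g_k$ acts non-trivially on $H_1(A;\mathbb Z)$, so it
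is not homotopic to the identity. Thus $\Diff(A)$ is not locally path connected,
and it is not a manifold in this topology.

We do not know whether the conclusion of (\ref{main}) holds for every $A$ for
which $\Diff(A)$ is locally contractible.

\section{Applications}

In this section $A$ is a non-compact manifold of finite type, and $\Diff(A)$ is
the Lie group from (\ref{main}).

\begin{corollary}\label{actions}
Let $P$ be a Fr\'echet manifold. A mapping $f:P\to\Diff(A)$ is smooth if and only
if $f^\wedge:P\times A\to A$, $(p,x)\mapsto f(p)(x)$, is smooth. In particular,
the smooth left actions of a Fr\'echet Lie group $K$ on $A$ are exactly the
smooth homomorphisms $K\to\Diff(A)$.
\end{corollary}

\begin{demo}{Proof}
By (\ref{frechet}.2), applied on $P$, on $P\times A$, and on $\R\times A$, each
of the two conditions says that $(t,x)\mapsto f(c(t))(x)$ is smooth for every
smooth curve $c$ in $P$.
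\end{demo}

\begin{corollary}\label{integrable}
The Lie algebra $\X(A)$ is the Lie algebra of a Fr\'echet Lie group. A vector
field is the velocity at $0$ of a smooth one-parameter subgroup of $\Diff(A)$ if
and only if it is complete. So $\Diff(A)$ has no exponential mapping, and it is
not a regular Lie group.
\end{corollary}

\begin{demo}{Proof}
The first statement follows from (\ref{main}.3), using $X\mapsto-X$. By
(\ref{actions}) the smooth one-parameter subgroups are the smooth global flows. A
vector field which equals $r^2\p$ on $N\times[1,\infty)$ is not complete. Regular
Lie groups have an exponential mapping, see \cite{Milnor84}.
\end{demo}

This agrees with the result of \cite{Omori81}, and it shows that the assumption
on the exponential mapping cannot be dropped there.

\begin{theorem}\label{incomplete}
The Fr\'echet Lie group $\Diff(A)$ and its identity component are not complete in
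their left uniformity, nor in their right uniformity. They admit no complete left
invariant metric which induces their topology.
\end{theorem}

\begin{demo}{Proof}
Choose a positive smooth function $w$ on $\R$ with $w=1$ on $(-\infty,0]$ and
$\int_0^\infty w<\infty$. Choose positive smooth functions $w_k$ with $w_k=w$ on
$(-\infty,k]$ and $w_k=1$ on $[k+1,\infty)$. Define $f$ and $g_k$ as the identity
on $A_0$, and on $Z$ by
\[
f(x,r):=\Big(x,\int_0^rw\Big),\qquad g_k(x,r):=\Big(x,\int_0^rw_k\Big).
\]
The $g_k$ lie in $G_0\cong F^\N$, hence in the identity component. For $l\ge k$
both $g_k$ and $g_l$ agree with $f$ on $A_k$, so $g_k^{-1}g_l$ and
$g_l^{-1}g_k$ lie in $G_k$. By (\ref{main}.2) the sequence $(g_k)$ is Cauchy for
the left uniformity. It converges pointwise to $f$, which is not surjective. So
it has no limit in $\Diff(A)$. Inversion interchanges the two uniformities, and
each left invariant metric which induces the topology induces the left
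uniformity.
\end{demo}

\begin{thebibliography}{99}

\bibitem{Boman67}
J.~Boman, \emph{Differentiability of a function and of its compositions with
functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

\bibitem{Gloeckner19}
H.~Gl\"ockner, \emph{Completeness of infinite-dimensional Lie groups in their
left uniformity}, Canad. J. Math. \textbf{71} (2019), 131--152;
arXiv:1610.00428.

\bibitem{GN26}
H.~Gl\"ockner and K.-H.~Neeb, \emph{Infinite-dimensional Lie groups},
arXiv:2602.12362 (2026).

\bibitem{HS26}
Z.~Han and F.~Saluta, \emph{Completeness of the model space does not force
regularity for infinite-dimensional Lie groups}, arXiv:2607.28557 (2026).

\bibitem{Komatsu79}
H.~Komatsu, \emph{The implicit function theorem for ultradifferentiable
mappings}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 69--72.

\bibitem{Komatsu80}
H.~Komatsu, \emph{Ultradifferentiability of solutions of ordinary differential
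equations}, Proc. Japan Acad. Ser. A \textbf{56} (1980), 137--142.

\bibitem{KM97}
A.~Kriegl and P.~W.~Michor, \emph{The convenient setting of global analysis},
Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

\bibitem{KMR09}
A.~Kriegl, P.~W.~Michor, and A.~Rainer, \emph{The convenient setting for
non-quasianalytic Denjoy--Carleman differentiable mappings}, J. Funct. Anal.
\textbf{256} (2009), 3510--3544; arXiv:0804.2995.

\bibitem{KMR15}
A.~Kriegl, P.~W.~Michor, and A.~Rainer, \emph{An exotic zoo of diffeomorphism
groups on $\R^n$}, Ann. Global Anal. Geom. \textbf{47} (2015), 179--222.

\bibitem{Michor80}
P.~W.~Michor, \emph{Manifolds of differentiable mappings}, Shiva, 1980.

\bibitem{MM13}
P.~W.~Michor and D.~Mumford, \emph{A zoo of diffeomorphism groups on $\R^n$},
Ann. Global Anal. Geom. \textbf{44} (2013), 529--540.

\bibitem{Milnor84}
J.~Milnor, \emph{Remarks on infinite-dimensional Lie groups}, Relativity, groups
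and topology II (Les Houches, 1983), North-Holland, 1984, 1007--1057.

\bibitem{Neeb06}
K.-H.~Neeb, \emph{Towards a Lie theory of locally convex groups}, Japan. J.
Math. \textbf{1} (2006), 291--468.

\bibitem{NW08}
K.-H.~Neeb and F.~Wagemann, \emph{Lie group structures on groups of smooth and
holomorphic maps on non-compact manifolds}, Geom. Dedicata \textbf{134} (2008),
17--60.

\bibitem{Omori81}
H.~Omori, \emph{A remark on non-enlargeable Lie algebras}, J. Math. Soc. Japan
\textbf{33} (1981), 707--710.

\bibitem{Palais60}
R.~S.~Palais, \emph{Local triviality of the restriction map for embeddings},
Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem{Pelczynski60}
A.~Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math.
\textbf{19} (1960), 209--228.

\bibitem{Seeley64}
R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space},
Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

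\bibitem{Torunczyk74}
H.~Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces},
Fund. Math. \textbf{86} (1974), 53--67.

\bibitem{Yagasaki}
T.~Yagasaki, \emph{Homotopy types of diffeomorphism groups of noncompact
2-manifolds}, preprint, arXiv:math/0109183.

\end{thebibliography}

\end{document}
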